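\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{nott}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}

\title{The Waist of Unit Spheres of Uniformly Convex Normed Spaces
via Brouwer's Fixed Point Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Memarian's lower bound on the waist of the unit sphere of a uniformly convex normed space. Convex partitions and the generalized Borsuk-Ulam theorem are replaced by products of affine functions and Brouwer's fixed point theorem. Uniform convexity enters through one application of the Brunn-Minkowski inequality. The proof gives a single fiber for all radii and improves the dependence on the codimension.
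\end{abstract}

\section{Introduction}

Waist inequalities extend isoperimetry to higher codimension. The model is Gromov's theorem \cite{grwst,memwst}: every continuous map $\mathbb{S}^n\to\R^k$ has a fiber whose neighborhoods are at least as large as those of an equator $\mathbb{S}^{n-k}$. For the unit sphere of a uniformly convex space, the codimension one theory is due to M.~Gromov and V.~Milman \cite{gromil} (see also \cite{ale,abv}), and Y.~Memarian \cite{mem} extended it to every codimension. His argument, like the later treatments of Gromov's method by B.~Klartag \cite{kla} and by A.~Akopyan and R.~Karasev \cite{ak1,ak2}, rests on a Borsuk-Ulam theorem for the symmetry group of a binary tree. The aim of this paper is to prove Memarian's theorem with no topology beyond Brouwer's theorem.

\begin{nott}[Neighborhoods]
If $Y$ is a subset of a metric space, $Y+\eps$ is the set of points of that space at distance at most $\eps$ from $Y$.
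\end{nott}

\begin{de}[Waist, see \cite{grwst}]
A function $w$ is a \emph{lower bound for the waist relative to $\R^k$} of a metric space with a measure $\mu$ if each continuous map $f$ from this space to $\R^k$ has a fiber satisfying $\mu(f^{-1}(z)+\eps)\geq w(\eps)$ for all $\eps$ simultaneously.
\end{de}

Throughout, $X$ is a uniformly convex normed space of dimension $n+1\geq 2$ with modulus of convexity $\delta$. Its unit sphere $S(X)$ carries the distance $\|x-y\|$ and the conical probability measure $\mu$. We always take $0<\eps\leq 2$, since from $\eps=2$ on, the neighborhood of a nonempty set is all of $S(X)$.

\begin{theo}[Memarian \cite{mem}]\label{main}
For $k\geq1$, the function
$$w(\eps)=\frac{1}{1+(1-2\delta(\frac{\eps}{2}))^{n-k}(k+1)^{k+1}\frac{F(k,\frac{\eps}{2})}{G(k,\frac{\eps}{2})}}$$
is a lower bound for the waist of $S(X)$ relative to $\R^k$. Here
$$F(k,\eps)=\int_{\psi_2(\eps)}^{\pi/2}\sin^{k-1}x\,dx,\qquad
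G(k,\eps)=\int_0^{\psi_1(\eps)}\sin^{k-1}x\,dx,$$
$$\psi_1(\eps)=2\arcsin\frac{\eps}{4\sqrt{k+1}},\qquad
\psi_2(\eps)=2\arcsin\frac{\eps}{2\sqrt{k+1}}.$$
\end{theo}

We deduce it, by comparing constants, from the following statement.

\begin{theo}\label{strong}
Let $1\leq k\leq n$ and $\lambda=\frac{n+1-k}{n+2}$. Every continuous map $f:S(X)\to\R^k$ has a fiber $Z$ such that, for all $0<\eps\leq2$,
\begin{align}
\mu(Z+\eps)&\geq\Big(\frac{\lambda\eps}{2+\eps}\Big)^k,\label{first}\\
\mu(Z+\eps)&\geq\frac{1}{1+(1-2\delta(\frac{\eps}{2}))^{n}\,(\frac{9}{\lambda\eps})^k}.\label{second}
\end{align}
\end{theo}

Section 2 lists the classical facts we use. Section 3 outlines the argument and says where its ingredients come from. The proof occupies Sections 4 and 5, and the last section compares it with earlier work.

\section{Preliminaries}

Let $B$ be the closed unit ball of $X$. We normalize Lebesgue measure by $\vol(B)=1$ and write $m$ for its restriction to $B$. We also fix a scalar product on $X$ whose Euclidean norm satisfies $|x|\leq\frac12$ on $B$.

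\begin{de}[Modulus of convexity]
$$\delta(\eps)=\inf\Big\{1-\frac{\|x+y\|}{2}\ :\ x,y\in S(X),\ \|x-y\|\geq\eps\Big\}.$$
\end{de}

\begin{de}[Conical probability measure]
For $A\subset S(X)$, let $\co(A)=\{0\}\cup\{tx: x\in A,\ 0<t\leq1\}$. For Borel sets, $\mu(A)=m(\co(A))$.
\end{de}

\begin{de}[Log-concave measures]
A probability measure $\nu$ on $B$ is \emph{log-concave} if it has a log-concave density with respect to Lebesgue measure on the affine hull of its support. The dimension of this hull is the \emph{dimension} of $\nu$. Dirac masses are log-concave of dimension $0$.
\end{de}

Besides the theorems of Brouwer and Hahn-Banach, we use three classical facts.
\begin{itemize}
\item The Brunn-Minkowski inequality, in the form: if $U,V$ are Borel sets with $U+V\subset 2B$, then $\vol(U)\vol(V)\leq1$.
\item A weak limit of log-concave probability measures is log-concave \cite{borell}.
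\item The ratio $\delta(\eps)/\eps$ is nondecreasing \cite{figiel}, and $\delta(\eps)\leq1-\sqrt{1-\eps^2/4}$ \cite{nord}. See also \cite[Section 1.e]{lt}.
\end{itemize}

\begin{nott}
For a probability measure $\nu$ on $B$, let $b(\nu)=\int x\,d\nu$ be its barycenter and let $\Var_\nu(u)=\int\langle u,x-b(\nu)\rangle^2d\nu$. We write $\cL$ for the set of log-concave probability measures on $B$ of dimension at most $k$.
\end{nott}

The dimension of $\nu$ is the rank of the quadratic form $\Var_\nu$, and this form depends continuously on $\nu$. Hence $\cL$ is compact in the weak topology.

We end with two elementary observations.

\begin{lem}\label{generic}
Let $D\subset\R^k$ be a closed ball and $E$ a Euclidean space with $\dim E>k$. Every continuous map $D\to E$ is a uniform limit of continuous maps which vanish nowhere.
\end{lem}

\begin{proof}
Approximate by a polynomial map. Its image has measure zero in $E$, so one can subtract an arbitrarily small vector lying outside the image.
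\end{proof}

\begin{lem}\label{cone}
If $A\subset S(X)$, $b\in\co(A)$ and $t=\frac{\eps\|b\|}{2+\eps}$, then
$$(1-t)b+tB\subset\co(A+\eps).$$
\end{lem}

\begin{proof}
We may assume $b\neq0$. The point $y=(1-t)b$ satisfies $y/\|y\|\in A$ and $\|y\|\geq\frac{2\|b\|}{2+\eps}=2t/\eps$. Any nonzero $x\in y+tB$ lies in $B$, and
\[\Big\|\frac{x}{\|x\|}-\frac{y}{\|y\|}\Big\|
\leq\frac{\big|\|y\|-\|x\|\big|+\|x-y\|}{\|y\|}\leq\frac{2t}{\|y\|}\leq\eps.\qedhere\]
\end{proof}

\section{Scheme of proof of Theorem \ref{main}}

\begin{itemize}
\item We write $m$ as an average of measures of $\cL$ whose barycenters lie in the cone over one fiber (Theorem \ref{decomp}). If this failed for every fiber $f^{-1}(z)$, the failure would be witnessed by functions $\varphi_z$ of positive integral. We multiply $m$ by affine functions, continuously in $z$, keeping these integrals positive. As $z$ has only $k$ coordinates, the slopes can be chosen in any prescribed subspace of dimension $k+1$, and this flattens the measures to dimension $k$. Brouwer's theorem then gives a contradiction.
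\item A measure of $\cL$ gives mass at least $t^k$ to a ball of radius $t$ containing its barycenter. Averaging yields (\ref{first}).
\item The Brunn-Minkowski inequality turns (\ref{first}) into (\ref{second}).
\end{itemize}

The reduction to $k$-dimensional measures centered on a fiber is Gromov's idea \cite{grwst}. What is new, as far as we know, is the way of obtaining it. Multiplying by affine functions instead of cutting by hyperplanes comes from Eldan's stochastic localization \cite{eldan} (see \cite[Section 3.2]{lv}), which Klartag \cite{klaholo} used to prove a Gaussian waist inequality for holomorphic maps. Passing from local choices to Brouwer's theorem by a partition of unity is a standard device, see \cite{browder}.

The analogues of (\ref{first}) for log-concave measures on a convex body are due to Klartag \cite[Theorem 5.7]{kla} and Akopyan-Karasev \cite[Theorem 5.2]{ak1}, and our use of the barycenter is in the spirit of Spingarn's inequality \cite{spin}. The last step adapts the proof of the Gromov-Milman inequality by Arias-de-Reyna, Ball and Villa \cite{abv}. The modification imitates Maurey's property $(\tau)$ \cite{maurey} applied to a function with two values.

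\section{Log-concave measures on the unit ball of $X$}

\begin{lem}\label{bary}
Let $\nu\in\cL$ and $b=b(\nu)$. Then
\begin{align}
\nu\big((1-t)b+tB\big)&\geq t^k\qquad(0\leq t\leq1),\label{ball}\\
\int(1-\|x\|)\,d\nu&\geq\frac{1-\|b\|}{k+1}.\label{depth}
\end{align}
\end{lem}

\begin{proof}
For (\ref{ball}) we may assume that $0<t<1$ and that $\nu$ has dimension $\ell\geq1$. Let $\rho$ be its density. The point $b$ lies in the relative interior of the convex set $\Omega=\{\rho>0\}\subset B$, so there is a linear form $L$ with $\log\rho(b)\geq\log\rho(x)+L(x-b)$ on $\Omega$. For $x\in\Omega$ we get
$$\rho((1-t)b+tx)\geq\rho(b)^{1-t}\rho(x)^t\geq\rho(x)\big(1+(1-t)L(x-b)\big).$$
The right side has integral $1$ over $\Omega$, and the left side has integral $t^{-\ell}\nu((1-t)b+t\Omega)$. Since $\ell\leq k$, this proves (\ref{ball}).

Put $h=1-\|b\|$. On $(1-t)b+tB$ we have $1-\|x\|\geq(1-t)h$, hence
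\[\int(1-\|x\|)\,d\nu\geq h\int_0^1\nu\{x:1-\|x\|\geq(1-t)h\}\,dt\geq\frac{h}{k+1}.\qedhere\]
\end{proof}

The next lemma says that a product of many affine functions is concentrated in the directions of their slopes. It is a case of the Brascamp-Lieb variance inequality \cite{bl} which can be checked directly.

\begin{lem}\label{var}
Let $|u_1|=\dots=|u_j|=1$, and let $\nu$ be the probability measure on $B$ whose density $\rho$ is proportional to $\prod_{i=1}^j(1+\langle u_i,x\rangle)$. Then $\nu$ is log-concave and
$$\sum_{i=1}^j\Var_\nu(u_i)\leq3(n+1).$$
\end{lem}

\begin{proof}
Each factor is affine with values in $[\frac12,\frac32]$ on $B$, so $\rho$ is log-concave. Let $b=b(\nu)$. The function
$$t\mapsto\nu((1-t)b+tB)=t^{n+1}\int_B\rho(b+t(x-b))\,dm(x)$$
attains its maximum on $[0,1]$ at $t=1$. Its derivative there is therefore nonnegative:
$$n+1+\sum_i\int\frac{\langle u_i,x-b\rangle}{1+\langle u_i,x\rangle}\,d\nu\geq0.$$
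Subtracting $\int\frac{\langle u_i,x-b\rangle}{1+\langle u_i,b\rangle}\,d\nu=0$ from the $i$-th term, we find
$$\sum_i\int\frac{\langle u_i,x-b\rangle^2}{(1+\langle u_i,x\rangle)(1+\langle u_i,b\rangle)}\,d\nu\leq n+1,$$
and the denominators are less than $3$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{A Decomposition Adapted to a Continuous Map}

\begin{theo}\label{decomp}
Let $1\leq k\leq n$ and let $f:S(X)\to\R^k$ be continuous. Put
$$\cL_z=\{\nu\in\cL:\ b(\nu)\in\co(f^{-1}(z))\}.$$
There are a point $z\in\R^k$ and a probability measure $\Pi$ on $\cL_z$ such that $m=\int\nu\,d\Pi(\nu)$.
\end{theo}

\begin{proof}
Suppose not, and let $D\subset\R^k$ be a closed ball containing the image of $f$.

\medskip
\emph{Step 1: separation.}
By continuity of $f$, the set
$$\Gamma=\{(z,\nu)\in D\times\cL:\nu\in\cL_z\}$$
is compact. Fix $z\in D$. The averages $\int\nu\,d\Pi(\nu)$ over $\cL_z$ form a weakly compact convex set which does not contain $m$. By the Hahn-Banach theorem, after adding a constant, some continuous function $\varphi$ on $B$ satisfies $\int\varphi\,dm>0>\int\varphi\,d\nu$ for all $\nu\in\cL_z$. Since $\Gamma$ is compact, the same $\varphi$ works in a neighborhood of $z$. A finite partition of unity on $D$ now gives functions $\varphi_z(x)$, jointly continuous on $D\times B$, with
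\begin{equation}\label{sep}
\int\varphi_z\,dm>0>\int\varphi_z\,d\nu\qquad\text{for all }z\in D,\ \nu\in\cL_z.
\end{equation}

\emph{Step 2: multiplication by affine functions.}
Fix a sequence $E_1,E_2,\dots$ of $(k+1)$-dimensional linear subspaces of $X$ which visits every nonempty open subset of the Grassmannian infinitely often. We construct continuous maps $u_j:D\to E_j$ with $|u_j|=1$ such that the products
$$p_{j,z}(x)=\prod_{i=1}^j\big(1+\langle u_i(z),x\rangle\big)$$
satisfy
\begin{equation}\label{pos}
I_j(z):=\int\varphi_z\,p_{j,z}\,dm>0\qquad\text{for all }z\in D.
\end{equation}
For $j=0$ this is part of (\ref{sep}). Assume it for $j-1$, and let $\eta=\min_DI_{j-1}>0$. Whatever the choice of $u_j$,
$$I_j(z)=I_{j-1}(z)+\langle u_j(z),v(z)\rangle,$$
where $v(z)$ is the orthogonal projection of $\int x\,\varphi_z(x)\,p_{j-1,z}(x)\,dm(x)$ to $E_j$. By Lemma \ref{generic}, there is a continuous $\tilde v:D\to E_j\setminus\{0\}$ with $|\tilde v-v|<\eta$. Take $u_j=\tilde v/|\tilde v|$. Then $\langle u_j,v\rangle>|\tilde v|-\eta>-\eta$, which gives (\ref{pos}).

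\medskip
\emph{Step 3: the fixed point.}
Let $\nu_{j,z}$ be the probability measure proportional to $p_{j,z}\,m$. Its barycenter is continuous in $z$. As $\dim X>k$, Lemma \ref{generic} gives a continuous $c_j:D\to X\setminus\{0\}$ with $|c_j(z)-b(\nu_{j,z})|<1/j$. By Brouwer's theorem there is $z_j\in D$ with
$$f\big(c_j(z_j)/\|c_j(z_j)\|\big)=z_j.$$
Along a subsequence, $z_j$ tends to a point $z\in D$ and $\nu_j:=\nu_{j,z_j}$ tends weakly to a log-concave measure $\nu$. Then $c_j(z_j)\to b(\nu)$, so either $b(\nu)=0$ or $f(b(\nu)/\|b(\nu)\|)=z$. In both cases $b(\nu)\in\co(f^{-1}(z))$. Moreover, $\int\varphi_z\,d\nu\geq0$ by (\ref{pos}). In view of (\ref{sep}), the dimension of $\nu$ must exceed $k$.

Thus $\Var_\nu$ is positive definite on some subspace $E$ of dimension $k+1$. Since $\Var_{\nu_j}\to\Var_\nu$, there are $\kappa>0$ and a neighborhood $\mathcal{U}$ of $E$ in the Grassmannian such that, for large $j$ in the subsequence, $\Var_{\nu_j}(u)\geq\kappa|u|^2$ on every member of $\mathcal{U}$. By Lemma \ref{var},
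$$\kappa\cdot\#\{i\leq j:E_i\in\mathcal{U}\}\leq\sum_{i=1}^j\Var_{\nu_j}(u_i(z_j))\leq3(n+1).$$
The left side tends to infinity, a contradiction.
\end{proof}

\subsection{Growth of Neighborhoods}

\begin{lem}\label{growth}
Let $A\subset S(X)$ be closed, $0<t\leq2$ and $0<\sigma\leq\min\{1,2\delta(t)\}$. If $a=\mu(A)>0$ and $p=\mu(A+t)$, then
$$\frac{1-p}{p}\leq\frac{(1+\sigma)^{-n}}{a}.$$
\end{lem}

\begin{proof}
Let $A'=S(X)\setminus(A+t)$ and
$$U=B\cup(1+\sigma)\co(A),\qquad V=(1-\sigma)B\cup\co(A').$$
We claim that $U+V\subset2B$. Since $U\subset(1+\sigma)B$ and $V\subset B$, it suffices to consider sums $\alpha x+\beta y$ with $x\in A$, $y\in A'$, $0\leq\alpha\leq1+\sigma$ and $0\leq\beta\leq1$. For fixed $x,y$ they fill a parallelogram. Its vertices $0$, $(1+\sigma)x$ and $y$ lie in $2B$. So does the fourth, because $\|x-y\|\geq t$ gives
$$\|(1+\sigma)x+y\|\leq\sigma+2-2\delta(t)\leq2.$$
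This proves the claim.

Put $P=(1+\sigma)^{n+1}-1$ and $Q=1-(1-\sigma)^{n+1}$. Then $\vol(U)=1+aP$ and $\vol(V)=1-pQ$, and the Brunn-Minkowski inequality becomes $aP(1-pQ)\leq pQ$. Using $Q\leq1$ and $1-\sigma\leq(1+\sigma)^{-1}$, we conclude that
\[a\,\frac{1-p}{p}\leq\frac QP=\frac{\sum_{i=0}^n(1-\sigma)^i}{\sum_{i=0}^n(1+\sigma)^i}\leq(1+\sigma)^{-n}.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{strong}}

Take $z$ and $\Pi$ from Theorem \ref{decomp}, and let $Z=f^{-1}(z)$. This choice does not involve $\eps$. Integrating (\ref{depth}) against $\Pi$ gives
$$\frac1{n+2}=\int(1-\|x\|)\,dm\geq\frac{1}{k+1}\Big(1-\int\|b(\nu)\|\,d\Pi(\nu)\Big),$$
that is, $\int\|b(\nu)\|\,d\Pi(\nu)\geq\lambda>0$. In particular $Z$ is not empty. By Lemma \ref{cone}, inequality (\ref{ball}) and Jensen's inequality,
\begin{align*}
\mu(Z+\eps)&=\int\nu\big(\co(Z+\eps)\big)\,d\Pi(\nu)\\
&\geq\int\Big(\frac{\eps\|b(\nu)\|}{2+\eps}\Big)^kd\Pi(\nu)
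\geq\Big(\frac{\lambda\eps}{2+\eps}\Big)^k.
\end{align*}
This is (\ref{first}).

For (\ref{second}), write $\delta_0=\delta(\eps/2)$ and apply Lemma \ref{growth} with
$$A=Z+\frac{3\eps}{10},\qquad t=\frac{7\eps}{10},\qquad\sigma=\frac{2\delta_0}{1-2\delta_0}.$$
This $\sigma$ is admissible. Indeed $0<\delta_0\leq1-\frac{\sqrt3}{2}<\frac17$, so $0<\sigma\leq\frac{14}{5}\delta_0<1$, and $\frac75\delta_0\leq\delta(t)$ because $\delta(s)/s$ is nondecreasing. Now $A+t\subset Z+\eps$ and $(1+\sigma)^{-1}=1-2\delta_0$, while (\ref{first}) gives
$$\mu(A)\geq\Big(\frac{3\lambda\eps}{20+3\eps}\Big)^k\geq\Big(\frac{\lambda\eps}{9}\Big)^k.$$
The conclusion of the lemma therefore implies (\ref{second}).\qed

\subsection{End of the Proof of Theorem \ref{main}}

Only the constants remain to be compared.

\begin{lem}\label{const}
For $k\geq1$ and $0<\eps\leq2$,
$$(k+1)^{k+1}\frac{F(k,\frac\eps2)}{G(k,\frac\eps2)}\geq M:=\Big(\frac{9(k+3)}{2\eps}\Big)^k.$$
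\end{lem}

\begin{proof}
We evaluate $F,G,\psi_1,\psi_2$ at $\eps/2$. From $2x/\pi\leq\sin x\leq x$ we get $kF\geq\frac\pi2-\psi_2$ and $kG\leq\psi_1^k$. Since $\cos\psi_2=1-\frac{\eps^2}{8(k+1)}\geq\frac34$, we have $\frac\pi2-\psi_2\geq\arcsin\frac34>0.84$. Since $\sin^2\frac{\psi_1}{2}=\frac{\eps^2}{64(k+1)}\leq\frac1{32}$, we have $\psi_1\leq2\tan\frac{\psi_1}{2}\leq\frac{\eps}{3.9\sqrt{k+1}}$. Hence
$$(k+1)^{k+1}\frac FG\geq1.68\,\Big(\frac{3.9\,(k+1)^{3/2}}{\eps}\Big)^k=\frac{1.68}{\theta_k^k}\,M,
\qquad\theta_k=\frac{15(k+3)}{13(k+1)^{3/2}}.$$
Finally $\theta_1<1.64$, $\theta_2^2<1.24$, and $\theta_k\leq\theta_3<1$ for $k\geq3$.
\end{proof}

Recall that $\frac57<1-2\delta(\eps/2)\leq1$. By Lemma \ref{const}, it is enough to find a fiber $Z$ such that, for all $\eps$, the number $p=\mu(Z+\eps)$ satisfies
\begin{equation}\label{goal}
\frac{1-p}{p}\leq\big(1-2\delta(\tfrac\eps2)\big)^{n-k}M.
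\end{equation}
For $k\leq n$ we take the fiber of Theorem \ref{strong}. If $k<n$, then $\frac1\lambda=1+\frac{k+1}{n+1-k}\leq\frac{k+3}{2}$, and (\ref{goal}) follows from (\ref{second}). If $k=n$, then $\frac1\lambda=k+2$, and (\ref{first}) gives $\frac1p\leq(4(k+2)/\eps)^k\leq M$. In the degenerate case $k>n$ any nonempty fiber will do, because Lemma \ref{cone} with $b\in Z$ gives $p\geq(\eps/4)^{n+1}\geq(\eps/4)^k\geq1/M$. This proves Theorem \ref{main}.\qed

\section{Comparison with earlier proofs and bounds}

The proof in \cite{mem} imports the generalized Borsuk-Ulam theorem from \cite{memwst}. It then needs approximate maxima of densities as centers, Michael's selection theorem, smooth approximations of the norm and of the map, and a separate argument to discard the pieces of dimension less than $k$. The treatments of Gromov's method in \cite{kla,ak2}, written for measures on Euclidean space, choose the centers differently (through Caffarelli's contraction theorem in \cite{ak2}) but keep the equivariant topology.

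None of these tools appears above, for two reasons. First, Theorem \ref{decomp} asks only for an average of measures, whose supports may overlap. This is a convex condition, so its failure is detected by one integral for each $z$, and that integral is affine in the slope $u_j$. Second, the pieces are used only through Lemma \ref{bary}, which holds at the barycenter, in every dimension $\ell\leq k$ and for every norm. Uniform convexity is applied afterwards on the whole sphere, through Lemma \ref{growth}. For $\mu(A)\geq\frac12$, that lemma is itself an inequality of Gromov-Milman type.

The last comparison concerns the dependence on $k$, which \cite{mem} hoped could be improved. For $k\leq n/2$ we have $\lambda\geq\frac12$, so the factor $(9/\lambda\eps)^k$ in (\ref{second}) is at most $(18/\eps)^k$. The corresponding factor in $w(\eps)$ exceeds $(3.9\,(k+1)^{3/2}/\eps)^k$. In particular, Theorem \ref{strong} gives
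$$\mu(Z+\eps)\geq1-e^{-n\delta(\eps/2)}\qquad\text{whenever}\qquad k\leq\frac{\delta(\eps/2)}{\log(18/\eps)}\,n.$$
For fixed $\eps$ and a fixed lower bound on $\delta(\eps/2)$, the measure thus concentrates near a fiber up to codimensions proportional to $n$, whereas $w(\eps)$ can tend to $1$ only if $k=O(n/\log n)$.

\end{document}
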